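# One-term distributive homology: block spindles and the growth conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integral one-term homology of every finite block spindle in every degree. We disprove the Rank Growth Conjecture of Przytycki and Sikora, and the two further growth conjectures of Crans, Przytycki and Putyra. The Betti numbers of a finite spindle need not satisfy any linear recurrence, and a single 16-element spindle has every finite abelian group as a direct summand of its homology. We also prove that the Rank Growth Conjecture holds asymptotically for every finite shelf.

## 1. Introduction

A *shelf* is a set $X$ with an operation satisfying $(x\star y)\star z=(x\star z)\star(y\star z)$. It is a *spindle* if also $x\star x=x$. All shelves here are finite and nonempty, and $N=|X|$. The *one-term homology* $H_n(X)$ of [P, PS] is the homology of the groups $\mathbb ZX^{n+1}$ with differential
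$$\partial(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i(x_0\star x_i,\dots,x_{i-1}\star x_i,x_{i+1},\dots,x_n).$$
We write $\tilde H_n$ for the augmented version, and put
$$b_n=\operatorname{rk}\tilde H_n(X),\qquad P_X(t)=\sum_{n\ge0}b_nt^n,\qquad \mathbb Z_\ell=\mathbb Z/\ell\mathbb Z.$$
For a spindle, $H^{\rm nor}_n$ is the homology of the quotient by the tuples with two equal adjacent entries.

A *block spindle* is given by a partition $X=X_1\sqcup\dots\sqcup X_m$ into nonempty blocks and a map $f\colon X\to X$ with $f(X_j)\subset X_j$. One sets $x\star y=y$ if $x,y$ lie in the same block, and $x\star y=f(y)$ otherwise.

### Previous results

For $m=1$, Przytycki and Sikora [PS] showed that $\tilde H_n(X)\cong\mathbb Z^{(N-1)N^n}$.

The main theorem of Crans, Przytycki and Putyra [CPP, Theorem 4.3] computes all homology groups when $m=2$ and one block is a single point. For any $m$, they compute $H_1$ provided some block is a single point [CPP, Theorem 5.4]. They deduce that each finite abelian group is the torsion of $H_1$ of a spindle depending on that group. General block spindles are left for future work.

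Three conjectures predict the behaviour of arbitrary finite shelves.

* **Rank Growth** [PS]: $b_{n+1}=Nb_n$ for $n\ge N-2$.
* **Normalized Rank Growth** [CPP]: for spindles, $\operatorname{rk}H^{\rm nor}_{n+1}=(N-1)\operatorname{rk}H^{\rm nor}_n$ for $n\ge N-1$.
* **Growth** [CPP]: $H_{n+1}\cong H_n^{\oplus(N-1)}\oplus H_{n-1}^{\oplus N}$ for $n\ge N-2$.

They were supported by special families and computer calculations. To my knowledge all three have remained open.

We use one further result, only for statements about normalized homology. Przytycki and Putyra [PP] (see also [CPP, Theorems 2.1 and 2.3]) proved that for a spindle
$$\tilde H_n\cong\tilde H_n^{\rm nor}\oplus\bigoplus_{p+q=n-2,\ p,q\ge0}\tilde H_p^{\oplus N(N-1)^q}.$$
Thus the generating series of the multiplicities of any indecomposable cyclic group in $\tilde H^{\rm nor}_*$ is the corresponding series for $\tilde H_*$ multiplied by
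$$\frac{(1+t)(1-Nt)}{1-(N-1)t}.\tag{1}$$

### New results

For a block spindle, let $\omega$ be the number of connected components of the graph with edges $x\to f(x)$. Let $\ell_j$ be the greatest common divisor of the lengths of the cycles of $f$ in $X_j$. Call the elements outside $f(X)$ *initial*. Let $\iota_j$ be the number of initial elements in $X_j$, and let $\iota=\sum_j\iota_j$.

**Theorem A.** *Let $X$ be a block spindle with $m\ge2$ blocks. Put $g=\gcd(\ell_1,\ell_2)$ if $m=2$, and $g=1$ if $m\ge3$. Put*
$$a_n=N^n-N^{n-1}+\dots+(-1)^{n-1}N.$$
*Then $\tilde H_0(X)\cong\mathbb Z^{\omega-1}$, and for $n\ge1$,*
$$H_n(X)\cong\Big(\mathbb Z^{\omega(N+1)-2N}\oplus\bigoplus_{j=1}^m\mathbb Z_{\ell_j}^{\iota_j}\Big)^{\oplus N^{n-1}}\oplus\ \mathbb Z_g^{\,a_n-\iota N^{n-1}}.$$
*Moreover $H_1^{\rm nor}\cong H_1$, and for $n\ge2$,*
$$H^{\rm nor}_n(X)\cong\Big(\mathbb Z^{(\omega-2)N+1}\oplus\bigoplus_{j=1}^m\mathbb Z_{\ell_j}^{\iota_j}\oplus\mathbb Z_g^{N-1-\iota}\Big)^{\oplus N(N-1)^{n-2}}.$$

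For finite spindles this contains both theorems of [CPP] quoted above. The $\mathbb Z_g$ summand cannot occur when a block is a single point.

For example, take two blocks of size two, with $f$ a transposition on each. Theorem A gives torsion $\mathbb Z_2^{a_n}$ with $a_n=4,12,52,204,820,\dots$. These are the values found by computer in [CPP, Example 5.10].

**Theorem B.** *All three conjectures are false, even if they are only required to hold for sufficiently large $n$. More precisely:*

1. *For each $k\ge2$ there is a spindle with $N=2k+2$ elements such that*
$$b_{n+1}-Nb_n=(-1)^n\binom{n+k}{k-2}\qquad\text{for all }n\ge0.$$
*The 6-element spindle violates Rank Growth. The 8-element spindle violates all three conjectures.*
2. *There is a 25-element spindle whose Betti numbers satisfy no nontrivial linear recurrence with coefficients polynomial in $n$. In particular, $P_X$ is not rational.*
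3. *There is a 16-element spindle $X$ such that every finite abelian group is a direct summand of $H_n(X)$ for all sufficiently large $n$.*

**Theorem C.** *Let $X$ be any finite shelf and $\mathbb F$ any field. Put $\lambda=\max_y|X\star y|$. Then either $\tilde H_*(X;\mathbb F)=0$, or $\lambda<N$ and*
$$\dim\tilde H_n(X;\mathbb F)=cN^n+O(\lambda^n)\qquad\text{for some }c>0.$$
*In particular, $b_{n+1}/b_n\to N$ unless all $b_n$ vanish.*

Corollary 4.2 also answers a question of Przytycki and Yang on left-connected shelves.

Homology with coefficients in a module appears in [L, PP]. The map $\Delta$ in Section 4 is the quantum unshuffle coproduct, which Lebed [L] applied to self-distributive homology. The operators $\partial_y$ below are the skew derivations familiar from the theory of Nichols algebras.

## 2. Coefficients

Let $V=\mathbb ZX$, and let $T=T(X)=\bigoplus_{n\ge0}T_n$ be its tensor algebra. The words of length $n$ form a basis of $T_n$. Extend $x\mapsto x\star y$ to a ring endomorphism $w\mapsto w\star y$ of $T$. We write $|w|$ for degree, and $[x=y]$ for $1$ if $x=y$ and $0$ otherwise.

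For $y\in X$ define
$$\partial_y(x_1\cdots x_n)=\sum_{i:\,x_i=y}(-1)^{i-1}(x_1\star y)\cdots(x_{i-1}\star y)\,x_{i+1}\cdots x_n.$$
Then
$$\partial_y(uw)=(\partial_yu)w+(-1)^{|u|}(u\star y)\,\partial_yw.\tag{2}$$

An *$X$-module* is an abelian group $M$ with endomorphisms $v\mapsto v\star x$ satisfying $(v\star x)\star y=(v\star y)\star(x\star y)$. Put
$$\mathcal C_n(X;M)=M\otimes T_n,\qquad d(v\otimes w)=\sum_{y\in X}(v\star y)\otimes\partial_yw.$$
Let $X$ act diagonally on $\mathcal C(X;M)$. For a chain $c$ and a letter $x$,
$$d(cx)=(dc)x+(-1)^{|c|}c\star x.\tag{3}$$
Induction on degree using (3) shows that $d$ commutes with the action, and then that $d^2=0$. Denote the homology by $\mathcal H_n(X;M)$. By (3), each $x\in X$ acts as zero on it.

For $M=\mathbb Z$ with the identity action, we obtain $T$ with the differential $\partial=\sum_y\partial_y$. Therefore
$$\tilde H_n(X)=\mathcal H_{n+1}(X;\mathbb Z).$$

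For a nonempty set $S$, let $I_S\subset\mathbb ZS$ be the subgroup of elements with coefficient sum zero.

**Lemma 2.1.** *Let $X$ be a spindle, and let $S\subset X$ be nonempty with $S\star X\subset S$. Then $\tilde H_n(X)\cong\mathcal H_n(X;I_S)$.*

*Proof.* On $\mathcal C(X;\mathbb ZS)$ use the doubling map $h(s\otimes w)=s\otimes sw$ (compare [PS]). By (2) and $s\star s=s$,
$$dh(s\otimes w)=s\otimes w-\sum_y(s\star y)\otimes(s\star y)\partial_yw=s\otimes w-hd(s\otimes w).$$
So this complex is acyclic. Apply the long exact sequence associated with $0\to I_S\to\mathbb ZS\to\mathbb Z\to0$. ∎

## 3. Proof of Theorem A

Let $V_j=\mathbb ZX_j$, and let $\epsilon_j\colon V\to\mathbb Z$ sum the coefficients of the elements of $X_j$. Put
$$I=I_X,\qquad K_j=I_{X_j},\qquad K=\bigoplus_jK_j,\qquad \delta=1-f,\qquad D_j=\sum_{y\in X_j}\partial_y.$$
For $v\in I$ and $y\in X_j$ we have $v\star y=\epsilon_j(v)\,\delta y$. In particular $K\star y=0$. Hence (2) gives
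$$\partial_y(\kappa w)=\kappa_yw\qquad(\kappa\in K),\tag{4}$$
where $\kappa_y$ is the coefficient of $y$ in $\kappa$.

A block spindle satisfies $(a\star x)\star z=x\star z$. So the identity $d^2=0$ in $\mathcal C(X;V)$ says that
$$\sum_{(x,z):\,x\star z=y}\partial_z\partial_x=0\qquad\text{for each }y\in X.$$
If $y\in X_j$ is initial, then $x\star z=y$ holds exactly when $z=y$ and $x\in X_j$. Also, $x\star z\in X_j$ holds exactly when $z\in X_j$. We obtain
$$\partial_yD_j=0\quad(y\in X_j\text{ initial}),\qquad\qquad D_j\partial=0.\tag{5}$$

### Step 1. The rank, and a presentation of the torsion

By Lemma 2.1 we may compute with $\mathcal C(X;I)$. Its differential is
$$d(v\otimes w)=\sum_j\epsilon_j(v)\sum_{y\in X_j}\delta y\otimes\partial_yw.$$
Let $B_n$ be the group of boundaries in degree $n$. Since $m\ge2$, for each $j$ there is $v\in I$ with $\epsilon_j(v)=1$. For $\kappa\in K_j$, (4) then gives $d(v\otimes\kappa w)=\delta\kappa\otimes w$. Thus
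$$\delta K\otimes T_n\subset B_n\subset\delta V\otimes T_n,\qquad B_0=\delta V.$$

The group $V/\delta V$ is free on the components of the graph of $f$. Hence $\delta V$ has rank $N-\omega$, and $\tilde H_0\cong I/\delta V$ is free of rank $\omega-1$.

The kernel of $\delta$ is spanned by the sums over the cycles of $f$. Therefore
$$\delta V_j/\delta K_j\cong V_j/\big(K_j+(V_j\cap\ker\delta)\big)\cong\mathbb Z_{\ell_j},$$
with $\delta y\mapsto1$ for every $y\in X_j$. It follows that $B_n$ has finite index in $\delta V\otimes T_n$.

From now on let $n\ge1$. We have
$$b_n=(N-1)N^n-(N-\omega)(N^n+N^{n-1})=(\omega(N+1)-2N)N^{n-1}.$$
The torsion subgroup $G$ of $H_n(X)$ is the torsion subgroup of $(I\otimes T_n)/B_n$. Since $I/\delta V$ is free, $G=(\delta V\otimes T_n)/B_n$.

Put $L=\bigoplus_jT_n/\ell_jT_n$, and write $\langle w\rangle_j$ for the class of $w$ in the $j$th summand. Then $G=L/J$, where $J$ is generated by the elements
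$$\sum_jc_j\langle D_ju\rangle_j,\qquad u\in T_{n+1},\quad c\in\mathbb Z^m,\quad\sum_jc_j=0.\tag{6}$$

Define endomorphisms of $T_n$ by
$$\theta_jw=\sum_{y\in X_j}y\,\partial_yw,\qquad\phi_jw=\sum_{y\in X_j}f(y)\,\partial_yw,\qquad\psi_j=1-\theta_j+\phi_j.$$
For $x\in X_i$, (2) gives
$$D_j(xw)=[i=j]\,\psi_jw-\phi_jw.\tag{7}$$
So $J$ is generated by the elements
$$r(c,i,w)=c_i\langle\psi_iw\rangle_i-\sum_jc_j\langle\phi_jw\rangle_j.$$

### Step 2. The maps $\psi_j$

*We claim that $T_n/\psi_jT_n$ is free of rank $\iota_jN^{n-1}$, and that $\phi_jT_n\subset\psi_jT_n$.*

We use an elementary fact. Suppose $\psi$ is an endomorphism of an abelian group $U$, and $U'$ is a subgroup containing $(1-\psi)U$. Then inclusion induces an isomorphism $U'/\psi U'\to U/\psi U$, whose inverse is induced by $1-\psi$.

We have $(1-\psi_j)w=\sum_{y\in X_j}(\delta y)\partial_yw\in K_jT_{n-1}$. By (4), $\psi_j(\kappa w)=f(\kappa)w$ for $\kappa\in K_j$. Apply the fact first to $(T_n,K_jT_{n-1},\psi_j)$ and then to $(V_j,K_j,f)$. This gives
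$$T_n/\psi_jT_n\cong(K_j/fK_j)\otimes T_{n-1}\cong(V_j/fV_j)\otimes T_{n-1},$$
where $w$ maps to the class of $\sum_{y\in X_j}y\otimes\partial_yw$.

The group $V_j/fV_j$ is free on the initial elements of $X_j$, which proves the first assertion. It also follows that $\psi_jT_n$ is the common kernel of the $\partial_y$ with $y\in X_j$ initial. For such $y$ and any $z\in X_j$, we have $f(z)\ne y$ and $f(z)\star y=y$. By (2) and (5),
$$\partial_y\phi_jw=-y\,\partial_yD_jw=0.$$
This proves the claim.

Let $L'=\bigoplus_j\langle\psi_jT_n\rangle_j$. By the claim, $L'$ is a direct summand of $L$ containing $J$, and
$$G\cong G'\oplus\bigoplus_j\mathbb Z_{\ell_j}^{\iota_jN^{n-1}},\qquad\text{where }G'=L'/J.\tag{8}$$

### Step 3. At least three blocks

Given $j\ne k$, choose $i\notin\{j,k\}$. Let $c$ have $c_j=1$, $c_k=-1$, and all other entries zero. The element $r(c,i,w)$ shows that $\langle\phi_jw\rangle_j\equiv\langle\phi_kw\rangle_k$ modulo $J$.

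Hence $\sum_jc_j\langle\phi_jw\rangle_j\in J$ whenever $\sum_jc_j=0$. For any $i$, taking $c$ with $c_i=1$ now gives $\langle\psi_iw\rangle_i\in J$. Thus $G'=0$.

### Step 4. Two blocks

For $c=(1,-1)$ we have
$$r(c,1,w)-r(c,2,w)=\langle\psi_1w\rangle_1+\langle\psi_2w\rangle_2.$$
So $G'$ is annihilated by both $\ell_1$ and $\ell_2$, hence by $g$. By (8),
$$G/gG\cong G'\oplus\mathbb Z_g^{\iota N^{n-1}}.\tag{9}$$
On the other hand, change the sign of the second summand of $L$. Then (6) gives
$$G/gG\cong(\operatorname{coker}D)\otimes\mathbb Z_g,\qquad D=(D_1,D_2)\colon T_{n+1}\to T_n\oplus T_n.$$

Define a surjection $\pi\colon T_{n+1}\to T_n\oplus T_n$ by $\pi(xw)=(\epsilon_1(x)w,\epsilon_2(x)w)$. By (7), $D=\Pi\pi$, where
$$\Pi=\begin{pmatrix}1-\theta_1&-\phi_1\\-\phi_2&1-\theta_2\end{pmatrix}.$$
For $x\in X$ and $u\in T_{n+1}$ we have $\partial(xu)=u-\sum_y(x\star y)\partial_yu$. Since $x\star y$ lies in the block of $y$,
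$$\pi\partial(xu)=\pi u-Du=(1-\Pi)\pi u.$$
Apply $\Pi$ and use $D\partial=0$, from (5). We get $\Pi(1-\Pi)=0$, so $\Pi$ is idempotent. Therefore $\operatorname{coker}D=\operatorname{coker}\Pi$ is free, of rank
$$\operatorname{tr}(1-\Pi)=\operatorname{tr}(\theta_1+\theta_2).$$

Now
$$(\theta_1+\theta_2)(x_1\cdots x_n)=\sum_{i=1}^n(-1)^{i-1}x_i\,(x_1\star x_i)\cdots(x_{i-1}\star x_i)\,x_{i+1}\cdots x_n.$$
The $i$th word on the right equals $x_1\cdots x_n$ exactly when $x_1=\dots=x_i$. This holds for $N^{n-i+1}$ words, so the trace is $a_n$.

Thus $G/gG\cong\mathbb Z_g^{a_n}$. Cancellation of finite abelian groups in (9) gives $G'\cong\mathbb Z_g^{a_n-\iota N^{n-1}}$. This proves the formula for $H_n(X)$.

### Step 5. Normalized homology

The exponents of $\mathbb Z$, $\mathbb Z_{\ell_j}$ and $\mathbb Z_g$ in the formula for $\tilde H_*$ have generating series
$$\frac{\omega-1-(N-\omega)t}{1-Nt},\qquad\frac{\iota_jt}{1-Nt},\qquad\frac{Nt}{(1+t)(1-Nt)}-\frac{\iota t}{1-Nt}.$$
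Multiplying by (1) and extracting coefficients gives the normalized formulas. ∎

## 4. A construction of spindles with computable homology

### Adjoining a set with an action

Let $Y$ be a spindle. Let $S$ be a finite nonempty *$Y$-set*, meaning a set with maps $s\mapsto s\star y$ satisfying $(s\star y)\star z=(s\star z)\star(y\star z)$. Extend the operations to $X=Y\sqcup S$ by
$$x\star s=s\qquad(x\in X,\ s\in S).$$

Then $X$ is a spindle. Idempotence is clear. Consider the identity $(x\star y)\star z=(x\star z)\star(y\star z)$. If $z\in S$, both sides equal $z$. If $z\in Y$ and $y\in S$, both sides equal $y\star z$. If $y,z\in Y$, it holds by assumption.

Let $W\subset T(X)$ be spanned by the empty word and the words beginning with a letter of $S$. Its rank series is
$$1+\frac{|S|t}{1-Nt}=\frac{1-|Y|t}{1-Nt}.\tag{10}$$

**Proposition 4.1.** *As graded groups, $\tilde H_*(X)\cong\mathcal H_*(Y;I_S)\otimes W$.*

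*Proof.* By Lemma 2.1, $\tilde H_*(X)$ is the homology of $\mathcal C=\mathcal C(X;I_S)$. Elements of $S$ act as zero on $I_S$, and elements of $Y$ preserve both $Y$ and $S$. Hence $d$ preserves the number of letters from $S$ in a word. So the projection $p\colon\mathcal C\to\mathcal C(Y;I_S)$, which kills the words containing such a letter, is a chain map.

Give $\mathcal C\otimes T(X)$ the differential $d\otimes1$ and the diagonal action. For $x\in X$ put
$$\rho_x(c\otimes u)=c\otimes ux+(-1)^{|u|}\,cx\otimes(u\star x).$$
Distributivity and (3) give, respectively,
$$(\rho_x\xi)\star z=\rho_{x\star z}(\xi\star z),\qquad(d\otimes1)\rho_x\xi=\rho_x(d\otimes1)\xi+(-1)^{|\xi|}\xi\star x.$$
Define $\Delta\colon\mathcal C\to\mathcal C\otimes T(X)$ by $\Delta(v)=v\otimes1$ in degree zero and $\Delta(cx)=\rho_x\Delta(c)$. By induction, the first identity shows that $\Delta$ commutes with the action. The second identity and (3) then show, again by induction, that $\Delta$ is a chain map.

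Let $p'\colon T(X)\to W$ kill the words beginning with a letter of $Y$. We claim that the chain map
$$(p\otimes p')\Delta\colon\mathcal C\to\mathcal C(Y;I_S)\otimes W$$
is bijective. Every word factors uniquely as $uw$, with $u$ a word in $Y$ and $w$ a word in $W$. The element $\Delta(v\otimes uw)$ is a signed sum over the ways of sending each letter to the left or right factor. Letters sent left are unchanged. A letter sent right is acted on by the later letters that are sent left.

In a term surviving $p\otimes p'$, every letter sent left lies in $Y$. Every letter of $u$ must then be sent left, since otherwise the right word would begin with a letter of $Y$. Consequently
$$(p\otimes p')\Delta(v\otimes uw)=(v\otimes u)\otimes w+(\text{terms with a longer left word}).$$
The map is therefore unitriangular in each degree, and so bijective. Since $W$ is free and carries the zero differential, the proposition follows. ∎

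**Corollary 4.2.** *There is a left-connected 6-element spindle with torsion in its homology.*

Here *left-connected* means that the equivalence relation generated by $y\sim x\star y$ has one class [PS]. Przytycki and Yang [PY, §5] asked whether a left-connected shelf can have torsion.

*Proof.* Let $Y$ be the 4-element spindle described after Theorem A, and let $S$ consist of two points with $s\star y=s$. Then $y\sim s$ for all $y\in Y$ and $s\in S$, so $X$ is left-connected. The $Y$-module $I_S$ is $\mathbb Z$ with the identity action. Hence $H_2(X)$ has the direct summand $\mathcal H_2(Y;\mathbb Z)=H_1(Y)$, which contains $\mathbb Z_2^4$. ∎

### Spindles that operate on words

Take a partition $Y=Y_1\sqcup\dots\sqcup Y_k$ of a finite set into nonempty parts. Define $x\star y=y$ if $x,y$ lie in the same part, and $x\star y=x$ otherwise. Every map sending each part into itself is an endomorphism for this operation. The maps $x\mapsto x\star y$ are of this kind, so $Y$ is a spindle.

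To each part we attach an alphabet $A_i$, a set of *allowed words*, and their length series $h_i$.

* If $|Y_i|\ge2$, choose $o_i\in Y_i$. Put $A_i=Y_i\setminus\{o_i\}$, and $\bar a=a-o_i\in\mathbb ZY$ for $a\in A_i$. All words in $A_i$ are allowed, and $h_i=1/(1-|A_i|t)$.
* If $Y_i=\{a\}$, put $A_i=\{a\}$ and $\bar a=a$. Only the empty word and $a$ are allowed, and $h_i=1+t$.

Let $A=\bigcup_iA_i$. Choose a finite set $Q$, and a family $R$ of pairwise disjoint nonempty subsets of $Q\times A$.

Put $S=Q\sqcup R\sqcup\{*\}$. Set $q\star a=r$ when $(q,a)\in r\in R$, and $s\star y=*$ in all other cases. This is a $Y$-set, since $(s\star y)\star z=*$ always. We obtain a spindle $X=Y\sqcup S$ with
$$N=|Y|+|Q|+|R|+1.$$

Define a complex $\mathcal K$ as follows. Its basis consists of the tuples $(s;u_1,\dots,u_k)$, where $s\in Q\sqcup R$ and each $u_i$ is an allowed word in $A_i$. Such a tuple has degree $\sum_i|u_i|$. The differential is zero when $s\in R$. For $q\in Q$ it is
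$$d(q;u_1,\dots,u_k)=\sum_i(-1)^{|u_1|+\dots+|u_{i-1}|}(r_i;u_1,\dots,u_i',\dots,u_k).\tag{11}$$
The sum runs over those $i$ for which $u_i=au_i'$ and $(q,a)$ belongs to some $r_i\in R$.

**Proposition 4.3.** *We have $\tilde H_*(X)\cong H_*(\mathcal K)\otimes F$, where $F$ is a graded free abelian group with rank series*
$$\frac1{(1-Nt)\,h_1(t)\cdots h_k(t)}.$$
*In particular, $H_n(\mathcal K)$ is a direct summand of $\tilde H_n(X)$.*

*Proof.* We work in $T(Y)$. For $a\in A_i$ and $b\in A_j$, (2) gives
$$\partial_a(\bar bw)=\begin{cases}-\bar b\,\partial_aw,&i\ne j,\\ [a=b]\,w,&i=j,\ |Y_i|\ge2,\\ w-\bar a\,\partial_aw,&i=j,\ |Y_i|=1.\end{cases}\tag{12}$$
It also gives, for any letter $x$,
$$\partial_b\partial_a(xw)=[x=a]\,\partial_bw-[x\star a=b]\,\partial_aw+((x\star a)\star b)\,\partial_b\partial_aw.$$
If $i\ne j$, then $[x\star a=b]=[x=b]$ and $(x\star a)\star b=(x\star b)\star a$. Induction on length yields $\partial_a\partial_b=-\partial_b\partial_a$. If $Y_i=\{a\}$, the same formula yields $\partial_a^2=0$.

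Let $E^i$ be the common kernel of the $\partial_a$ with $a\in A_1\cup\dots\cup A_i$, so that $E^0=T(Y)$. By these identities, for $a\in A_i$ the group $E^{i-1}$ is stable under $\partial_a$ and under left multiplication by $\bar a$. Moreover, for $w\in E^{i-1}$,
$$w-\sum_{a\in A_i}\bar a\,\partial_aw\in E^i.$$
It follows that
$$E^{i-1}=E^i\oplus\bigoplus_{a\in A_i}\bar aE^{i-1}\quad\text{if }|Y_i|\ge2,\qquad E^{i-1}=E^i\oplus\bar aE^i\quad\text{if }Y_i=\{a\}.$$
In both cases directness follows by applying the $\partial_a$ and using (12).

Write $\bar u$ for the product of the barred letters of a word $u$. Iterating the decompositions gives
$$T(Y)=\bigoplus_{u_1,\dots,u_k\text{ allowed}}\bar u_1\cdots\bar u_k\,E^k.$$
Each summand is a shifted copy of $E^k$. So $E^k$ has rank series $1/\big((1-|Y|t)h_1\cdots h_k\big)$.

The elements $s-*$ with $s\in Q\sqcup R$ form a basis of $I_S$. By (11) and (12), the map
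$$(s;u_1,\dots,u_k)\otimes e\longmapsto(s-*)\otimes\bar u_1\cdots\bar u_k\,e$$
is an isomorphism of complexes $\mathcal K\otimes E^k\to\mathcal C(Y;I_S)$, where $E^k$ has zero differential. Apply Proposition 4.1 and (10), with $F=E^k\otimes W$. ∎

## 5. Proof of Theorem B

### 5.1. Small counterexamples

Take $k$ singleton parts $Y_i=\{y_i\}$, take $Q=\{q\}$, and let $R$ consist of the sets $r_i=\{(q,y_i)\}$. Then $N=2k+2$.

A tuple of allowed words is the same as a subset $U\subset\{1,\dots,k\}$, and
$$d(q;U)=\sum_{i\in U}\pm(r_i;U\setminus\{i\}).$$
For nonempty $U$, these boundaries are nonzero and have pairwise disjoint supports. So $H_*(\mathcal K)$ has rank series
$$1+k(1+t)^k-\frac{(1+t)^k-1}{t}.$$
Proposition 4.3 gives
$$(1-Nt)P_X(t)=\frac{(1+t)^{1-k}-1+kt}{t}.$$
Comparing coefficients of $t^{n+1}$ proves the formula in part 1.

For $k=2$, number the elements $y_1,y_2,q,r_1,r_2,*$ as $1,\dots,6$. The spindle is
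$$\begin{array}{c|cccccc}\star&1&2&3&4&5&6\\\hline1&1&1&3&4&5&6\\2&2&2&3&4&5&6\\3&4&5&3&4&5&6\\4&6&6&3&4&5&6\\5&6&6&3&4&5&6\\6&6&6&3&4&5&6\end{array}$$
Its Betti numbers are $1,7,41,247,1481,8887,\dots$, with $b_{n+1}=6b_n+(-1)^n$. So Rank Growth fails in every degree.

For $k=3$ we have $b_{n+1}-8b_n=(-1)^n(n+3)$, so Rank Growth fails again. Adding two consecutive instances and using (1), we obtain for $n\ge2$
$$\operatorname{rk}H^{\rm nor}_{n+1}-7\operatorname{rk}H^{\rm nor}_n=b_{n+1}-7b_n-8b_{n-1}=(-1)^n.$$
So Normalized Rank Growth and Growth also fail in all these degrees. This proves part 1.

### 5.2. A spindle that counts necklaces

Take two parts of size four. Their alphabets are copies of $\{0,1,\#\}$, distinguished by the superscripts $\mathrm L$ and $\mathrm R$. Let $Q=\{p_0,p_1,q_0,q_1\}$. Let $R$ consist of the following twelve sets, where $a,b\in\{0,1\}$:
$$\{(p_b,a^{\rm L}),(p_a,b^{\rm R})\},\qquad\{(q_a,b^{\rm L}),(q_a,b^{\rm R})\},$$
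$$\{(p_a,\#^{\rm L}),(q_a,\#^{\rm L})\},\qquad\{(p_a,\#^{\rm R}),(q_a,\#^{\rm R})\}.$$
They partition $Q\times A$, and $N=8+4+12+1=25$.

Write $(s;u_1,u_2)$ as the string $u\,s\,v$, where $u$ is $u_1$ reversed and $v=u_2$. Call it a *vertex* if $s\in Q$ and an *edge* if $s\in R$. Each edge occurs in the differentials of exactly two vertices.

The vertices of degree $n$ and the edges of degree $n-1$ thus form a graph $\Gamma_n$, possibly with multiple edges. Its four types of edges are
$$u\,a\,p_b\,v\ \sim\ u\,p_a\,b\,v,\qquad u\,b\,q_a\,v\ \sim\ u\,q_a\,b\,v,$$
$$u\,\#\,p_a\,v\ \sim\ u\,\#\,q_a\,v,\qquad u\,p_a\,\#\,v\ \sim\ u\,q_a\,\#\,v.$$

**Signs.** For the first two types, the coefficients in (11) at the two ends are $1$ and $(-1)^{|u|}$. For the last two types they are equal. Choose signs $\eta_i$ with $\eta_{i+1}=(-1)^{i+1}\eta_i$. Multiply each vertex $u\,p_a\,v$ by $\eta_{|u|}$, and each vertex $u\,q_a\,v$ by $-\eta_{|u|}$.

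Every edge now has opposite coefficients at its two ends, so $d$ is the coboundary map of an oriented graph. Hence
$$H_n(\mathcal K)\cong H^0(\Gamma_n)\oplus H^1(\Gamma_{n+1}).$$

**Cycles.** The valence of a vertex $u\,s\,v$ is the number of nonempty words among $u$ and $v$. So every component is a path or a cycle. If $u$ or $v$ contains no $\#$, edges of the first two types lead to a vertex where that word is empty. The component is then a path.

Every other vertex has the form
$$u'\,\#\,u''\,s\,v''\,\#\,v',$$
with $u''$ and $v''$ binary words. Along edges, this form is preserved, as are $u'$, $v'$ and the number $m=|u''|+|v''|+1$. All these vertices have valence two, so their components are cycles.

Fix $u'$, $v'$ and $m$.

* Edges of the first type join the $p$-vertices into paths, one for each binary word $u''av''$ of length $m$.
* Edges of the second type join the $q$-vertices into paths, one for each pair $(a,w)$ with $w=u''v''$.
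* The remaining edges attach the path labelled $(a,w)$ to the paths labelled $aw$ and $wa$.

The cycles therefore correspond to binary words of length $m$ up to rotation. By Burnside's lemma their number is
$$\nu_m=\frac1m\sum_{e\mid m}\varphi(e)2^{m/e},$$
where $\varphi$ is Euler's function.

**The series.** Put $\nu(t)=\sum_{m\ge1}\nu_mt^m$. The vertices just considered have degree $|u'|+|v'|+m+1$. Hence
$$\sum_n\operatorname{rk}H^1(\Gamma_n)\,t^n=\frac{t\,\nu(t)}{(1-3t)^2}.$$
Counting vertices and edges gives the Euler characteristics:
$$\sum_n\chi(\Gamma_n)\,t^n=\frac{4-12t}{(1-3t)^2}.$$
Proposition 4.3 now yields
$$P_X(t)=\frac{4-12t+(1+t)\nu(t)}{1-25t}.\tag{13}$$

A sequence eventually satisfies a nontrivial linear recurrence with polynomial coefficients exactly when its generating series is *D-finite*, that is, satisfies a nontrivial linear differential equation with polynomial coefficients. D-finite series include the rational power series, and are closed under sums, products and differentiation; see [S].

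If $P_X$ were D-finite, then by (13) so would be
$$t\nu'(t)=\sum_{e\ge1}\varphi(e)\frac{2t^e}{1-2t^e}.$$
This function is meromorphic in the unit disc. It has a pole at $2^{-1/e}$ for every $e\ge1$, because exactly one summand has a pole there. But a meromorphic solution of such a differential equation can have poles only at the finitely many zeros of the leading coefficient. This contradiction proves part 2.

### 5.3. A spindle with all torsion

Take two parts of size three, whose alphabets are copies of $\{x,\#\}$, and a third, singleton part $\{z\}$. Let $Q=\{p,p',q\}$, and let $R$ consist of
$$\alpha=\{(p,x^{\rm L}),(p,x^{\rm R})\},\qquad\beta=\{(q,x^{\rm L}),(q,x^{\rm R}),(p',x^{\rm R})\},$$
$$\gamma=\{(q,\#^{\rm L})\},\qquad\gamma'=\{(q,\#^{\rm R})\},\qquad\zeta=\{(p,z),(p',z)\}.$$
Then $N=7+3+5+1=16$.

Fix $m\ge2$ and a word $u$ in $\{x,\#\}$. Consider the following basis elements of $\mathcal K$:
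$$\begin{aligned}
s_i&=(s;\ x^i\#u,\ x^{m-i}\#,\ z)&&(s\in\{p,p',q\},\ 0\le i\le m),\\
r_i&=(r;\ x^i\#u,\ x^{m-1-i}\#,\ z)&&(r\in\{\alpha,\beta\},\ 0\le i<m),\\
\zeta_i&=(\zeta;\ x^i\#u,\ x^{m-i}\#,\ \varnothing)&&(0\le i\le m),\\
\beta_{-1}&=(\gamma;\ u,\ x^m\#,\ z),\\
\beta_m&=(\gamma';\ x^m\#u,\ \varnothing,\ z).
\end{aligned}$$
Put $\alpha_{-1}=\alpha_m=0$, $\sigma_i=(-1)^{i+1+|u|}$ and $\tau=(-1)^{m+|u|}$. By (11),
$$dp_i=\alpha_{i-1}+\sigma_i\alpha_i+\tau\zeta_i,\qquad dq_i=\beta_{i-1}+\sigma_i\beta_i,$$
$$dp_i'=\sigma_i\beta_i+\tau\zeta_i\quad(i<m),\qquad dp'_m=\tau\zeta_m.$$
So the listed elements span a subcomplex.

A tuple with first entry $r\in R$ occurs only in the differentials of the tuples obtained by choosing $(s,a)\in r$, replacing $r$ by $s$, and prefixing $a$ to the appropriate word. Applied to a listed tuple, this procedure gives only listed tuples. So the subcomplex is a direct summand of $\mathcal K$. Different pairs $(m,u)$ use disjoint sets of basis elements.

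Choose signs $\eta_0,\dots,\eta_{m+1}$ with $\eta_{i+1}=-\sigma_i\eta_i$. Multiply $p_i,p_i',q_i$ by $\eta_i$, multiply $\alpha_i,\beta_i$ by $\eta_{i+1}$, and multiply $\zeta_i$ by $\tau\eta_i$. The formulas become
$$dp_i=\alpha_{i-1}-\alpha_i+\zeta_i,\qquad dq_i=\beta_{i-1}-\beta_i,$$
$$dp'_i=\zeta_i-\beta_i\quad(i<m),\qquad dp'_m=\zeta_m.$$

In the cokernel, the relations $dq_i=0$ identify all the $\beta_i$ with $\beta_0$. The relations $dp'_i=0$ give $\zeta_i=\beta_0$ for $i<m$, and $\zeta_m=0$. The relations $dp_i=0$ for $i<m$ give $\alpha_i=(i+1)\beta_0$. The one remaining relation, $dp_m=0$, is $m\beta_0=0$.

Thus the summand contributes $\mathbb Z_m$ to homology in degree $m+|u|+2$. By Proposition 4.3, $H_n(X)$ has the direct summand
$$\bigoplus_{m=2}^{n-2}\mathbb Z_m^{\,2^{n-m-2}}.$$
Any given finite abelian group is a direct summand of this group once $n$ is large enough. This proves part 3. ∎

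## 6. Proof of Theorem C

We use Section 2 over the field $\mathbb F$. In this section $b_n$ denotes $\dim\tilde H_n(X;\mathbb F)=\dim H_{n+1}(T,\partial)$. Assume that $H_*(T)\ne0$.

No map $x\mapsto x\star y$ is bijective, since it would induce an automorphism of $T$ acting as zero on homology. (This observation is in [PS].) Hence $\lambda<N$.

### The asymptotic formula

Let $r_n$ be the rank of $\partial\colon T_n\to T_{n-1}$. By (3), the map $\partial\colon T_{n+1}\to T_n$ is the sum of the two maps
$$wx\mapsto(\partial w)x\qquad\text{and}\qquad wx\mapsto(-1)^nw\star x.$$
The first has rank $Nr_n$. The second has image in $\sum_xT_n\star x$, which has dimension at most $N\lambda^n$. Thus
$$|r_{n+1}-Nr_n|\le N\lambda^n.$$
Since $b_n=N^{n+1}-r_{n+1}-r_{n+2}$, we obtain
$$|b_{n+1}-Nb_n|\le N(\lambda+1)\lambda^{n+1}.$$
Dividing by $N^{n+1}$ and summing a geometric series gives $b_n=cN^n+O(\lambda^n)$ for some $c\ge0$. It remains to prove that $c>0$.

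### The common kernel of the derivations

For $n\ge1$, let $E_n$ be the kernel of the map
$$T_n\to\bigoplus_{y\in X}T_{n-1},\qquad w\mapsto(\partial_yw)_y.$$
The source and target have the same dimension, so $\dim E_n$ equals the dimension of the cokernel. Summing the components maps this cokernel onto $T_{n-1}/\partial T_n$. Hence $\dim E_n\ge N^{n-1}-r_n$. As $r_n+r_{n+1}\le N^n$, we get
$$\dim E_n+\dim E_{n+1}\ge N^{n-1}.\tag{14}$$

By (2), right multiplication by an element of $E_n$ commutes with every $\partial_y$. In particular, it acts on $H_*(T)$.

**Lemma 6.1.** *Let $j$ be the least degree with $H_j(T)\ne0$. Then the multiplication map $H_j(T)\otimes E_n\to H_{j+n}(T)$ is injective.*

*Proof.* The maps $\partial\colon T_p\to T_{p-1}$ are maps of $X$-modules, so the groups $\mathcal C_q(X;T_p)$ form a double complex. Its total complex is $\mathcal D=T\otimes T$, with
$$d(u\otimes w)=\partial u\otimes w+(-1)^{|u|}\sum_y(u\star y)\otimes\partial_yw.$$
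The maps $u\mapsto u\otimes1$ and $w\mapsto1\otimes w$ from $T$ to $\mathcal D$ are chain maps. By (2), so is the multiplication map $\mu\colon\mathcal D\to T$.

Let $Z_j\subset T_j$ be the space of cycles, and put $T'=Z_j\oplus\bigoplus_{p>j}T_p$. This is a subcomplex of $X$-modules. By the choice of $j$, the quotient $T/T'$ is acyclic.

Put $\mathcal D'=T'\otimes T$. Filter $\mathcal D/\mathcal D'$ by the degree of the second factor. The successive quotients are direct sums of shifted copies of $T/T'$, so $\mathcal D/\mathcal D'$ is acyclic. Thus $\mathcal D'\to\mathcal D$ is an isomorphism on homology.

Define $\kappa\colon\mathcal D'\to H_j(T)\otimes T$ by $\kappa(z\otimes w)=[z]\otimes w$ for $z\in Z_j$, and by zero on $T_p\otimes T$ for $p>j$. Since $X$ acts as zero on $H_j(T)$, the map $\kappa$ vanishes on the boundaries of $\mathcal D'$.

Let $z\in Z_j$. The cycle $1\otimes z$ is homologous in $\mathcal D$ to a cycle of $\mathcal D'$ of degree $j$. Such a cycle has the form $z'\otimes1$ with $z'\in Z_j$. Applying $\mu$ shows that $[z']=[z]$. Therefore $1\otimes z$ is homologous to $z\otimes1$.

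For $e\in E_n$, right multiplication by $e$ in the second factor commutes with $d$. So $1\otimes ze$ is homologous to $z\otimes e$.

Now suppose that $\sum_iz_ie_i$ is a boundary in $T$, with $z_i\in Z_j$ and $e_i\in E_n$. Then $\sum_i1\otimes z_ie_i$ is a boundary in $\mathcal D$, and hence so is $\sum_iz_i\otimes e_i$. The latter is a cycle of $\mathcal D'$, so it is a boundary in $\mathcal D'$. Applying $\kappa$ gives $\sum_i[z_i]\otimes e_i=0$. ∎

Lemma 6.1 and (14) give
$$b_{j+n-1}+b_{j+n}\ge N^{n-1}\qquad(n\ge1).$$
Since $\lambda<N$, this forces $c>0$, and Theorem C is proved. ∎

The error term cannot be replaced by a polynomial bound in general. By (13), the 25-element spindle satisfies $b_{n+1}-25b_n=\nu_{n+1}+\nu_n\ge2^n/n$ for all $n\ge1$.
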